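\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Abs}[1]{{\left|{#1}\right|}}
\newcommand{\ft}[1]{\widehat{#1}}

\begin{document}

\title[Orthogonal exponentials for typical convex bodies]{The exact size of orthogonal sets of exponentials for typical convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(K)$ be the largest number of exponentials which are mutually orthogonal in $L^2(K)$, where $K\subseteq\RR^d$ is a convex body and $d\ge2$. Fuglede conjectured that $N(K)=d+1$ for the ball. We determine $N(K)$ for typical bodies: it equals $2d$ for a typical centrally symmetric body, and $d$ for a typical body when no symmetry is imposed. In particular $N(K)=2d$ almost surely for a random smooth symmetric perturbation of the ball. We also show that $N(K)\ge d+2$ for every smooth, positively curved, symmetric body other than an ellipsoid. The upper bounds rest on the inequality $|A-A|\ge r|A|+1$, which we prove for every finite set $A$ of dimension $r$.
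\end{abstract}

\maketitle

\noindent{\bf AMS Primary Classification:} 42B10

\section{Introduction}

\subsection{Orthogonal sets of exponentials and spectral sets}
Fix a bounded measurable set $\Omega\subseteq\RR^d$ of positive measure. Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$ and $\ft{\chi_\Omega}(\xi)=\int_\Omega e^{-2\pi i\xi\cdot x}\,dx$.

\begin{definition}
We call $\Lambda\subseteq\RR^d$ an {\em orthogonal set} for $\Omega$ if the functions $e_\lambda$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\Omega)$. We write $N(\Omega)$ for the supremum of the sizes of such sets.
\end{definition}

Computing inner products, one finds that $\Lambda$ is orthogonal exactly when
\begin{equation}\label{zeros}
\ft{\chi_\Omega}(\lambda-\mu)=0\quad\text{for all distinct }\lambda,\mu\in\Lambda .
\end{equation}
If the exponentials of some orthogonal set are complete, $\Omega$ is called {\em spectral}. Fuglede \cite{Fu1} conjectured that the spectral sets are the sets which tile by translations. This fails in dimension three and higher \cite{Ta,KM} and in the plane \cite{Zh}, but Lev and Matolcsi \cite{LM} proved it for convex bodies. A convex body with curved boundary is therefore never spectral, and one asks how many orthogonal exponentials it does carry.

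\subsection{Orthogonal exponentials for convex bodies}
From now on $d\ge2$. A convex body will be called {\em smooth} if its boundary is $C^\infty$ and has positive Gaussian curvature everywhere, and {\em symmetric} if $K=-K$.

For the ball, Fuglede \cite{Fu1,Fu2} proved that every orthogonal set is finite and conjectured that $N=d+1$. Iosevich and Rudnev \cite{IR} extended the finiteness to smooth symmetric bodies when $d\not\equiv1\pmod4$. Later work bounds the number of points of an orthogonal set in $[-R,R]^d$. For the disk, Iosevich and Kolountzakis \cite{IK} obtained $O(R^{2/3})$ and Zakharov \cite{Za} obtained $O(R^{3/5+\epsilon})$. Binyamini, Kiro, Kozma and Pila \cite{BKKP} recently proved $O(R^\epsilon)$ for the ball in every dimension, and deduced $N=d+1$ for odd $d$ from Schanuel's conjecture. We know of no smooth body for which the value of $N(K)$ has been found unconditionally.

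Here we find this value for almost all bodies. Let $h_K(\xi)=\max_{x\in K}x\cdot\xi$ be the support function, and let $K_0$ be any smooth body. In the {\em general model} $Y_1,Y_2,\ldots$ is an orthonormal basis of real spherical harmonics. In the {\em symmetric model} $K_0$ is symmetric and we keep only the even harmonics. We extend each $Y_k$ to a positively homogeneous function of degree $1$. Choose $\epsilon_k>0$ with $\sum_k\epsilon_k\|Y_k\|_{C^m(S^{d-1})}<\infty$ for every $m$, the sum for $m=2$ being so small that
$$
h_t=h_{K_0}+\sum_k\epsilon_kt_kY_k
$$
is the support function of a smooth body $K_t$ for every $t\in T=[-1,1]^\NN$. The $t_k$ are taken independent and uniformly distributed.

\begin{theorem}\label{th:main}
(a) In the symmetric model $N(K_t)=2d$ almost surely. Moreover, $N(K)=2d$ on a residual set of smooth symmetric bodies (in the $C^\infty$ topology of support functions), and on a residual set of symmetric convex bodies (in the Hausdorff metric).

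(b) In the general model $N(K_t)\le d$ almost surely. Moreover, $N(K)=d$ on a residual set of convex bodies (in the Hausdorff metric).
\end{theorem}

Taking for $K_0$ the ball and letting $\epsilon_k$ decay fast, we get real analytic bodies with $N=2d$ as close to the ball as we like. Our second result has no exceptional set. It says that among smooth symmetric bodies Fuglede's value $d+1$ can occur only for ellipsoids.

\begin{theorem}\label{th:ellipsoid}
Every smooth symmetric body $K$ has $N(K)\ge d+1$. If $K$ is not an ellipsoid then $N(K)\ge d+2$, and there are orthogonal sets of $d+2$ points whose mutual distances are arbitrarily large.
\end{theorem}

In the plane, then, every smooth symmetric body other than an ellipse has four mutually orthogonal exponentials, and almost none has five. We do not settle Fuglede's conjecture for the ball itself, which remains open, and Theorem \ref{th:main} does not produce an explicit body.

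The number $2d$ is easy to guess. Up to translation, $n$ points have $d(n-1)$ degrees of freedom, and for symmetric $K$ condition \eqref{zeros} consists of $\binom n2$ real equations. The trouble is that differences may repeat, as they do in a lattice, and then many equations coincide. Lemma \ref{lm:diff} shows that this saving never outweighs the degrees of freedom which it costs.

The idea of bounding the number of vectors on a generic hypersurface by their rank over $\QQ$ (Corollary \ref{cor:rank}) comes from the work of Matou\v sek \cite{Ma} and of Alon, Buci\'c and Sauermann \cite{ABS} on unit distances in typical norms. The use of spanning trees in Lemma \ref{lm:trees} is standard in rigidity theory \cite{Wh,KP}, and the planar case of Lemma \ref{lm:rigid} follows from a theorem of Dewar \cite{De}.

We prove Theorem \ref{th:main} in Section \ref{sec:main} and Theorem \ref{th:ellipsoid} in Section \ref{sec:ellipsoid}.

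\section{Proof of the main theorem}\label{sec:main}

We need two classical formulas. Recall from \cite{Sc} that a positively homogeneous function $h$ of degree $1$ is the support function of a smooth body $K$ exactly when it is $C^\infty$ away from $0$ and its Hessian at each unit vector $\omega$ is positive definite on $\omega^\perp$. The boundary point with outer normal $\omega$ is then $\nabla h(\omega)$. The determinant $J(\omega)>0$ of the Hessian on $\omega^\perp$ is the reciprocal of the Gaussian curvature at that point.

The first formula is due to Herz \cite{He}. For $\xi=\Abs\xi\omega$ put
$$
w(\xi)=h(\xi)+h(-\xi),\qquad \theta(\xi)=\pi w(\xi)-\frac{(d+1)\pi}4 .
$$
Then, uniformly in $\omega$ as $\Abs\xi\to\infty$,
\begin{equation}\label{herz}
2\pi\Abs\xi^{\frac{d+1}2}e^{\pi i(h(\xi)-h(-\xi))}\,\ft{\chi_K}(\xi)
=\sqrt{J(\omega)}\,e^{-i\theta(\xi)}+\sqrt{J(-\omega)}\,e^{i\theta(\xi)}+O(\Abs\xi^{-1}).
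\end{equation}

The second is the first variation. As $t_k$ varies, the point $\nabla h_t(\omega)$ moves with velocity $\epsilon_k\nabla Y_k(\omega)$, whose normal component is $\epsilon_kY_k(\omega)$ by Euler's identity. Writing $F_t=\ft{\chi_{K_t}}$, we therefore have
\begin{equation}\label{variation}
\frac{\partial F_t(\xi)}{\partial t_k}=\epsilon_k\int_{S^{d-1}}Y_k(\omega)\,e^{-2\pi i\xi\cdot\nabla h_t(\omega)}J_t(\omega)\,d\omega .
\end{equation}

We begin with the upper bounds. The dimension of a set means that of its affine hull.

\begin{lemma}\label{lm:diff}
If $A$ is a nonempty finite set of dimension $r$ in a real vector space, then
$$
\Abs{A-A}\ge r\Abs A+1 .
$$
\end{lemma}

Equality holds for the vertices of a simplex and of a cross-polytope. The bound $\Abs{A-A}\ge(r+1)\Abs A-\binom{r+1}2$ of Freiman, Heppes and Uhrin \cite{FHU} gives the lemma only when $\Abs A>\binom{r+1}2$, and the bound of Conlon and Lim \cite{CL} concerns large sets. We need all sizes.

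\begin{proof}
Write $\pm X=X\cup(-X)$. We use two facts about nonempty finite sets $X,X'$.
\begin{itemize}
\item[(i)] $\Abs{X-X'}\ge\Abs X+\Abs{X'}-1$.
\item[(ii)] If $X$ lies in an affine subspace $E$ and $\dim(E\cup X')=\dim E+c$, then $\pm(X-X')$ has at least $2c\Abs X$ points outside $E-E$.
\end{itemize}
The first is well known. For the second, pick $y_1,\ldots,y_c\in X'$ which together with $E$ span the affine hull of $E\cup X'$. The sets $X-y_i$ and $y_i-X$ lie in $2c$ different nonzero cosets of $E-E$.

We argue by induction on $r$, the case $r=0$ being trivial. Project $A$ along an edge of its convex hull. The image $B$ has dimension $r-1$, and the edge is sent to a vertex $v$ of the convex hull of $B$. Let $m(y)$ be the number of points of $A$ above $y\in B$, so that $m(v)\ge2$. Put
$$
B_j=\{y\in B:\ m(y)\ge j\},\qquad M=\max m\ge2,\qquad s=\sum_{j=2}^M\Abs{B_j}=\Abs A-\Abs B .
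$$
For $z\in B-B$ let $\rho(z)$ be the maximum of $m(y)+m(y')-2$ over all $y,y'\in B$ with $y-y'=z$. By (i), at least $\rho(z)+1$ points of $A-A$ lie above $z$. Let $W_l=\{z:\rho(z)\ge l\}$. The induction hypothesis gives
$$
\Abs{A-A}\ge\Abs{B-B}+\sum_{l\ge1}\Abs{W_l}\ge(r-1)\Abs B+1+\sum_{l\ge1}\Abs{W_l},
$$
so it is enough to prove that
\begin{equation}\label{goal}
\sum_{l\ge1}\Abs{W_l}\ge\Abs B+rs .
\end{equation}
Note that $\pm(B_a-B_b)\subseteq W_{a+b-2}$. Let $E$ be the affine hull of $B_2$ and put $k=\dim E$, $B'=B\cap E$ and $B''=B\setminus E$. We count separately inside and outside $E-E$.

Inside $E-E$ we have the following contributions, which come from different values of $l$.
\begin{itemize}
\item $W_1$ contains $B'-B_2$, which has at least $\Abs{B'}+\Abs{B_2}-1$ points by (i).
\item For $2\le j\le M$, $W_j$ contains $\pm(B_j-B_2)$, which has at least $k\Abs{B_j}+1$ points. Indeed, let $k_j=\dim B_j\le k$. By induction $B_j-B_j$ has at least $k_j\Abs{B_j}+1$ points, and (ii), applied to the affine hull of $B_j$, provides $2(k-k_j)\Abs{B_j}$ more.
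\item For $3\le j\le M$, $W_{M+j-2}$ contains $B_j-B_M$, which has at least $\Abs{B_j}$ points.
\end{itemize}
These add up to at least $\Abs{B'}+(k+1)s$. If $B''$ is empty then $k=r-1$ and \eqref{goal} follows.

Otherwise, for $2\le j\le M$ the set $W_{j-1}$ contains $\pm(B_j-B'')$. This set lies outside $E-E$ and has at least $2(r-1-k)\Abs{B_j}$ points by (ii). For $j=2$ it also contains $\pm(v-B'')$, which has $2\Abs{B''}$ points because $v$ is not the midpoint of two other points of $B$. Averaging the two bounds, we get at least $\Abs{B''}+(r-1-k)\Abs{B_2}$ points for $j=2$. The contribution from outside $E-E$ is therefore at least $\Abs{B''}+(r-1-k)s$, and \eqref{goal} follows again.
\end{proof}

The next lemma says that a system with more equations than unknowns almost surely has no solution, provided the random parameters can move all the equations independently.

\begin{lemma}\label{lm:null}
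Let $q>p$ and let $\Phi:T\times\RR^p\to\RR^q$ be continuous, with continuous first partial derivatives in each variable. Call a zero $(t,x)$ of $\Phi$ {\em regular} if the vectors $\partial\Phi/\partial t_k(t,x)$, $k\in\NN$, span $\RR^q$. Then for almost every $t$ there is no regular zero $(t,x)$.
\end{lemma}

\begin{proof}
For $I\subseteq\NN$ with $\Abs I=q$, let $E_I$ be the set of $t$ for which some $x$ satisfies
$$
\Phi(t,x)=0,\qquad \det\bigl(\partial\Phi/\partial t_k(t,x)\bigr)_{k\in I}\ne0 .
$$
This set is $\sigma$-compact, hence measurable. Freeze the $t_k$ with $k\notin I$. By the implicit function theorem, the solutions $(t_I,x)\in(-1,1)^I\times\RR^p$ are covered by countably many graphs $t_I=\varphi(x)$ of $C^1$ maps. Since $p<q$, the image of such a map is a null set in $\RR^q$. So $E_I$ is null by Fubini's theorem, and there are only countably many $I$.
\end{proof}

\begin{lemma}\label{lm:trig}
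In either model, almost surely no function
\begin{equation}\label{trig}
P(x)=\sum_{j=1}^\ell\bigl(c_j\cos2\pi\xi_j\cdot x+c_j'\sin2\pi\xi_j\cdot x\bigr),\qquad \ell\ge1,\ \ c_j,c_j'\in\RR,\ \ \xi_j\in\RR^d,
\end{equation}
vanishes on $\partial K_t$ without vanishing identically.
\end{lemma}

\begin{proof}
Suppose that $P\not\equiv0$ vanishes on $\partial K_t$. Since $P$ is real analytic, not all its derivatives vanish there. Hence some derivative $Q=\partial^\beta P$ vanishes on $\partial K_t$ while $\nabla Q$ does not vanish on all of $\partial K_t$. This gradient is normal to the boundary, so
$$
(\nabla Q)(\nabla h_t(\omega))=\mu(\omega)\,\omega ,
$$
with $\mu\ne0$ on a nonempty open subset of the sphere. In that subset choose $q=\ell(d+2)+1$ pairwise non-parallel directions $\omega_1,\ldots,\omega_q$ from a fixed countable dense set. Consider
$$
\Phi=\bigl((\partial^\beta P)(\nabla h_t(\omega_i))\bigr)_{i=1}^q
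$$
as a function of $t$ and of the $q-1$ real parameters in \eqref{trig}. At the zero under consideration,
$$
\partial\Phi/\partial t_k=\epsilon_k\bigl(\mu(\omega_i)Y_k(\omega_i)\bigr)_{i=1}^q .
$$
These vectors span $\RR^q$, because the combinations of the $Y_k$ approximate every even continuous function uniformly. So the zero is regular. There are countably many choices of $\ell$, $\beta$ and the $\omega_i$, and Lemma \ref{lm:null} applies to each.
\end{proof}

Put $\gamma=1$ in the symmetric model, where $F_t$ is real, and $\gamma=2$ in the general model. Thus $F_t(\xi)=0$ amounts to $\gamma$ real equations.

\begin{corollary}\label{cor:rank}
Almost surely the following holds. If $\xi_1,\ldots,\xi_\ell\in\RR^d$ are zeros of $F_t$, no two of them equal or opposite, and they span a space of dimension $r$ over $\QQ$, then $\gamma\ell\le dr$.
\end{corollary}

\begin{proof}
Fix $\ell,r$ with $\gamma\ell>dr$ and a rational $\ell\times r$ matrix $(m_{ji})$. For $x=(x_1,\ldots,x_r)\in(\RR^d)^r$ put
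$$
\xi_j=\sum_im_{ji}x_i,\qquad \Phi(t,x)=\bigl(F_t(\xi_j)\bigr)_{j=1}^\ell\in\RR^{\gamma\ell}.
$$
Every violation of the corollary is a zero of one of these countably many maps. By Lemmas \ref{lm:null} and \ref{lm:trig} we may assume that none of them has a regular zero over $t$, and that $t$ has the property in Lemma \ref{lm:trig}.

Suppose there is a violation. As it is not regular, some nonzero linear form on $\RR^{\gamma\ell}$ annihilates every $\partial\Phi/\partial t_k$. By \eqref{variation} there is then a function \eqref{trig}, with coefficients not all zero and with no sine terms in the symmetric model, such that
$$
\int_{S^{d-1}}Y_k(\omega)\,P(\nabla h_t(\omega))\,J_t(\omega)\,d\omega=0\quad\text{for all }k .
$$
In the symmetric model $P(\nabla h_t)J_t$ is even. So in both models this function is zero, and $P$ vanishes on $\partial K_t$. But $P\not\equiv0$, since the $\xi_j$ are nonzero and distinct up to sign. This is a contradiction.
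\end{proof}

\begin{corollary}\label{cor:upper}
Almost surely $N(K_t)\le2d/\gamma$.
\end{corollary}

\begin{proof}
Let $t$ be as in Corollary \ref{cor:rank}, and let $\Lambda$ be a finite orthogonal set for $K_t$ with $n\ge2$ points. We may assume that $0\in\Lambda$. Let $r\ge1$ be the dimension of its span over $\QQ$. A basis of this span identifies $\Lambda$ with an $r$-dimensional subset of $\QQ^r\subseteq\RR^r$, and the identification respects differences. Write $\Abs{\Lambda-\Lambda}=2\ell+1$. Lemma \ref{lm:diff} gives $rn\le2\ell$. Choosing one vector from each pair of opposite nonzero differences, we get $\gamma\ell\le dr$ from \eqref{zeros} and Corollary \ref{cor:rank}. Hence $n\le2d/\gamma$.
\end{proof}

We turn to the lower bounds. We use the Poincar\'e--Miranda theorem: continuous functions $f_1,\ldots,f_q$ on a box in $\RR^q$ have a common zero if each $f_i$ is positive on one of the two faces perpendicular to the $i$-th axis and negative on the other.

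Let $K$ be smooth and symmetric, with support function $h$. We call distinct points $p_1,\ldots,p_n\in\RR^d$ {\em independent} for $K$ if the map
$$
H(p_1,\ldots,p_n)=\bigl(h(p_i-p_j)\bigr)_{i<j}
$$
has surjective derivative there. Equivalently, the linear forms
\begin{equation}\label{forms}
(u_1,\ldots,u_n)\mapsto\nabla h(p_i-p_j)\cdot(u_i-u_j),\qquad i<j,
\end{equation}
on $(\RR^d)^n$ are linearly independent.

\begin{lemma}\label{lm:miranda}
If there are $n$ independent points for $K$, then $K$ has orthogonal sets of $n$ points with arbitrarily large mutual distances. Moreover, $N(K')\ge n$ for all symmetric convex bodies $K'$ in a Hausdorff neighborhood of $K$.
\end{lemma}

\begin{proof}
On a small ball $U$ around $H(p_1,\ldots,p_n)$ the map $H$ has a continuous right inverse $\sigma$, whose values are configurations with mutual distances at least some $c>0$. By homogeneity, $R\sigma(y/R)$ is a right inverse of $H$ on $RU$. Write it as $(\lambda_1(y),\ldots,\lambda_n(y))$.

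For large $R$ the ball $RU$ contains a cube $\prod_{i<j}[a_{ij},a_{ij}+\frac12]$ with all $a_{ij}\in\frac{d+1}8+\ZZ$. By \eqref{herz}, $\ft{\chi_K}(\xi)$ is a positive multiple of
$$
\cos\Bigl(2\pi h(\xi)-\frac{(d+1)\pi}4\Bigr)+O(\Abs\xi^{-1}).
$$
So for large $R$ the function $\ft{\chi_K}(\lambda_i(y)-\lambda_j(y))$ is positive on the face $y_{ij}=a_{ij}$ and negative on the opposite face. A common zero of these functions gives an orthogonal set with mutual distances at least $cR$. For fixed $R$ the signs persist when $K$ is replaced by a nearby $K'$, since $\Abs{\ft{\chi_K}-\ft{\chi_{K'}}}\le\Abs{K\triangle K'}$.
\end{proof}

\begin{lemma}\label{lm:trees}
In the symmetric model there are almost surely $2d$ independent points for $K_t$.
\end{lemma}

\begin{proof}
Fix points $p_1,\ldots,p_{2d}$ whose differences $p_i-p_j$, $i<j$, are pairwise non-parallel. For arbitrary vectors $a_{ij}\in\RR^d$ consider the $d(2d-1)$ forms $a_{ij}\cdot(u_i-u_j)$ on the subspace $u_1=0$, which has dimension $d(2d-1)$. Their determinant $\Delta$ is a polynomial in the $a_{ij}$.

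This polynomial is not zero. Reading indices modulo $2d$, the edges of the complete graph split into the $d$ Hamiltonian paths
$$
c,\ c+1,\ c-1,\ c+2,\ c-2,\ \ldots,\ c+d\qquad(c=1,\ldots,d).
$$
(The $c$-th path consists of the edges $\{i,j\}$ with $i+j\equiv2c$ or $2c+1$.) On the $c$-th path let $a_{ij}$ be the $c$-th coordinate vector. If all the forms vanish at $u$, then for every $c$ the $c$-th coordinate of $u_i$ does not depend on $i$. Hence $u=0$.

The gradient of a smooth, even, positively homogeneous function of degree $1$ can be prescribed freely at finitely many non-parallel points, and on the sphere such functions are $C^1$ limits of combinations of the $Y_k$. So there is a finite set $I$ for which the vectors $(\nabla Y_k(p_i-p_j))_{i<j}$, $k\in I$, span the space of all $(a_{ij})$. Put $a_{ij}=\nabla h_t(p_i-p_j)$ and freeze the $t_k$ with $k\notin I$. Then $\Delta$ becomes a nonzero polynomial in the remaining $t_k$, so it is almost surely nonzero.
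\end{proof}

\begin{lemma}\label{lm:nonsym}
We have $N(K)\ge d$ on an open dense set of convex bodies.
\end{lemma}

\begin{proof}
For a smooth body put $\psi(\xi)=\sqrt{J(-\omega)}-\sqrt{J(\omega)}$, where $\omega=\xi/\Abs\xi$. The right hand side of \eqref{herz} is then
\begin{equation}\label{reim}
\bigl(\sqrt{J(\omega)}+\sqrt{J(-\omega)}\bigr)\cos\theta(\xi)+i\,\psi(\xi)\sin\theta(\xi)+O(\Abs\xi^{-1}).
\end{equation}
Let $p_1,\ldots,p_d$ be the coordinate vectors. Call the body {\em good} if $\psi(p_i-p_j)=0$ for all $i<j$ and the map
$$
(\lambda_1,\ldots,\lambda_d)\mapsto\bigl(w(\lambda_i-\lambda_j),\,\psi(\lambda_i-\lambda_j)\bigr)_{i<j}
$$
has surjective derivative at $(p_1,\ldots,p_d)$.

Suppose that $K$ is good, and let $\sigma(y,z)$ be a continuous local right inverse of this map. Since $w$ is homogeneous of degree $1$ and $\psi$ of degree $0$, the map $R\sigma(y/R,z)$ is also a right inverse. For a fixed small $\eta>0$ and all large $R$, its domain contains a box on which
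$$
z_{ij}\in[-\eta,\eta],\qquad \pi y_{ij}-\frac{(d+1)\pi}4\in\Bigl[\frac\pi4,\frac{3\pi}4\Bigr]\pmod{2\pi},
$$
both intervals being covered exactly once. Evaluate \eqref{reim} at $\lambda_i-\lambda_j$. For large $R$ its real part has opposite signs on the two faces perpendicular to the $y_{ij}$-axis, and its imaginary part on the two faces perpendicular to the $z_{ij}$-axis. These signs persist if $\ft{\chi_K}$ is replaced on the left of \eqref{herz} by $\ft{\chi_{K'}}$, for $K'$ near $K$. Hence $N\ge d$ in a neighborhood of $K$.

It remains to show that good bodies are dense. Let $\omega_{ij}$ be the direction of $p_i-p_j$. Any convex body can be approximated by a polytope whose support function is linear near each $\pm\omega_{ij}$. Average this function over rotations, with a smooth density supported close to the identity, and add $\delta\Abs\xi$ for a small $\delta>0$. We obtain the support function of a nearby smooth body, and near each $\pm\omega_{ij}$ it is a linear function plus $\delta\Abs\xi$. In particular $J=\delta^{d-1}$ there.

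Now add, for each $i<j$, the function
$$
\zeta_{ij}(\xi)\Bigl(a\cdot\xi+\frac{(b\cdot\xi)^3}{\Abs\xi^2}\Bigr).
$$
Here $a\in\RR^d$ and $b\perp\omega_{ij}$ are small vectors depending on $i,j$, and $\zeta_{ij}$ is a smooth cutoff of degree $0$, equal to $1$ near $\omega_{ij}$ and supported close to it. This changes $\nabla w(\omega_{ij})$ by $a$. At a unit vector $\omega$ near $\omega_{ij}$ it changes the Hessian by $6(b\cdot\omega)bb^T+O(\Abs{\omega-\omega_{ij}}^2)$. So $\psi(\omega_{ij})$ remains $0$, and $\nabla\psi(\omega_{ij})$ becomes a fixed nonzero multiple of $\Abs b^2b$. The gradients $a_{ij}$ of $w$ and $b_{ij}$ of $\psi$ at $p_i-p_j$ therefore fill an open subset of the linear space defined by the conditions $b_{ij}\perp p_i-p_j$.

On this space, consider the determinant of the $d(d-1)$ forms $a_{ij}\cdot(u_i-u_j)$ and $b_{ij}\cdot(u_i-u_j)$, restricted to $u_1=0$. It is a nonzero polynomial. Indeed, for $a_{ij}=p_i$ and $b_{ij}=p_i+p_j$ the vanishing of the forms says that $u_c$ and $u_j$ have the same $c$-th coordinate for all $c$ and $j$, and so $u=0$. Hence some arbitrarily small choice of the vectors $a,b$ gives a good body.
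\end{proof}

We can now finish the proof. Corollary \ref{cor:upper} and Lemmas \ref{lm:miranda} and \ref{lm:trees} give the two almost sure statements of Theorem \ref{th:main}.

Smooth bodies are dense among convex bodies, smooth symmetric bodies are dense among symmetric ones \cite{Sc}, and the $\epsilon_k$ may be taken as small as we please. So, by Corollary \ref{cor:upper}, the set $\{N\le2d\}$ is dense in both spaces of part (a), and $\{N\le d\}$ is dense in the space of part (b). These sets are of type $G_\delta$, because for given $n$ and $R$ the bodies with an orthogonal set of $n$ points in $[-R,R]^d$ form a closed set. (Equations \eqref{zeros} pass to the limit, and the limit points are distinct since $\ft{\chi_K}(0)\ne0$.)

Finally, $\{N\ge2d\}$ contains an open dense subset of both spaces in (a), by Lemmas \ref{lm:miranda} and \ref{lm:trees}, and Lemma \ref{lm:nonsym} is the corresponding statement for (b). Theorem \ref{th:main} is proved.

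\section{Bodies which are not ellipsoids}\label{sec:ellipsoid}

By Lemma \ref{lm:miranda}, Theorem \ref{th:ellipsoid} is a consequence of the following lemma.

\begin{lemma}\label{lm:rigid}
Every smooth symmetric body $K$ has $d+1$ independent points. If it does not have $d+2$ independent points, then it is an ellipsoid.
\end{lemma}

\begin{proof}
Let $g=h\nabla h$, the gradient of $h^2/2$. We may use $g$ in place of $\nabla h$ in the forms \eqref{forms}. The derivative $G(v)=Dg(v)$ is symmetric and positive definite for $v\ne0$, and $G(v)v=g(v)$ by homogeneity.

Suppose that we add a point $x$ to a configuration, together with the forms joining it to some points $p_i$ for which the vectors $g(x-p_i)$ are linearly independent. Then an independent family of forms stays independent, as one sees by looking at the new variable.

We construct $p_1=0,p_2,\ldots,p_{d+1}$ so that $p_2,\ldots,p_{d+1}$ are linearly independent and, for each $k$, so are the vectors $g(p_k-p_i)$, $i<k$. Given $p_1,\ldots,p_{k-1}$, take $v$ outside their linear span and put $p_k=Rv$. Then
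$$
g(p_k)/R=G(v)v,\qquad g(p_k)-g(p_k-p_i)\to G(v)p_i\quad(R\to\infty),
$$
so any large $R$ will do. By the previous paragraph these $d+1$ points are independent.

Assume now that no $d+2$ points are independent. Let $O$ be a small ball around $x_0=p_{d+1}$ on which $g(x-p_1),\ldots,g(x-p_d)$ remain linearly independent. Let $V$ be the space of $u=(u_1,\ldots,u_d)\in(\RR^d)^d$ with
$$
g(p_i-p_j)\cdot(u_i-u_j)=0\qquad(i<j\le d).
$$
Its dimension is $d^2-\binom d2=d+\binom d2$. For $u\in V$ the equations
\begin{equation}\label{field}
g(x-p_i)\cdot(U(x)-u_i)=0,\qquad i=1,\ldots,d,
\end{equation}
define a smooth vector field $U$ on $O$, which depends linearly on $u$. Put $L=DU(x_0)$.

Take $x\in O$, $x\ne x_0$, and consider the configuration $p_1,\ldots,p_d,x_0,x$. The forms of all pairs other than $\{x_0,x\}$ are independent, and they vanish at $(u,U(x_0),U(x))$. By our assumption the last form is a combination of them, so
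$$
g(x-x_0)\cdot(U(x)-U(x_0))=0 .
$$
Put $x=x_0+sv$, divide by $s^2$ and let $s\to0^+$. We get $g(v)\cdot Lv=0$ for all $v\ne0$, which says that $h(e^{sL}v)$ does not depend on $s$. Thus $L$ belongs to the Lie algebra of the compact group $\Gamma$ of linear maps preserving the norm $h$.

The linear map $u\mapsto(U(x_0),L)$ is injective on $V$. Indeed, differentiating \eqref{field} at $x_0$ gives
$$
G(x_0-p_i)(U(x_0)-u_i)+L^Tg(x_0-p_i)=0,
$$
so $U(x_0)=0$ and $L=0$ force $u_i=0$. It follows that $\dim\Gamma\ge\binom d2$.

Being compact, $\Gamma$ preserves some Euclidean norm. By its dimension it contains all the rotations of that norm, and these act transitively on its unit sphere. So $h$ is a Euclidean norm and $K$ is an ellipsoid.
\end{proof}

\end{document}
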